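\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\dirac}{\mathcal D}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{A short proof that harmonic spinors are twisted aholomorphic maps.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Haydys' theorem that the nonlinear Dirac equation on a
four--manifold is equivalent to a Cauchy--Riemann--Fueter equation. Both
implications are read off from one identity, obtained by writing the Dirac operator
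in the basis $(v,J_1v,J_2v,J_3v)$ for an arbitrary unit vector $v$.
\end{abstract}

\section{Introduction.}

Fueter's equation for quaternionic functions~\cite{Fueter} has been carried over to
hyperK\"ahler targets in two ways. Anselmi and Fr\'e~\cite{AnselmiFre} turned it into
a condition on the differential of a map, while Taubes~\cite{Taubes} and
Pidstrygach~\cite{Pidstrygach} constructed a nonlinear Dirac operator $\dirac$. The
main theorem of Haydys' paper~\cite[Theorem~3.7]{Haydys08} says that the two agree: a
generalized spinor $u$ on a four--manifold satisfies $\dirac u=0$ exactly when its
horizontal differential $A$ is annihilated by the operator
\begin{equation}\label{Eq_F}
F(A)=A-I_1AJ_1-I_2AJ_2-I_3AJ_3 .
\end{equation}
Here $J_l$ and $I_l$ are the quaternionic structures of the source and the target.

The theorem is elementary. Its content is that the single vector equation
$\dirac u=0$ is as strong as the four vector equations contained in $F(A)=0$. The
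proof in~\cite{Haydys08} expands $\dirac u$ into eight terms in a fixed basis,
collects them into two equations, checks that these are equivalent, and then checks
that the four equations in $F(A)=0$ are equivalent to one another.

The shortest argument known to me is sketched in~\cite[Section~3.1]{Haydys13}. One
verifies that $\frac14F$ is a projection onto the quaternion--linear maps, uses that
such a map on $\HH$ is determined by its value at $1$, and recognizes this value as
a Clifford product. The same projection is used for Cayley submanifolds by
Walpuski~\cite[Section~2.3]{Walpuski}. Elsewhere the Fueter form of the equation is
often taken as the definition, as in~\cite{Haydys12} and
\cite[Definition~2.3]{EsfahaniSantiago}.

The proof below consists of the identity
\begin{equation*}
\dirac u=v\bullet F(A)v\qquad\text{for every unit vector }v,
\end{equation*}
where $\bullet$ is the Clifford multiplication. This is just the definition of
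$\dirac u$ written in the basis $(v,J_1v,J_2v,J_3v)$. Since the left hand side does
not depend on $v$, there are no component equations to compare. Of the three steps
in~\cite{Haydys13} only the last one remains. In particular, the projection property
of $\frac14F$ is not used, and comes out as a consequence.

The ingredients are known. That a Dirac operator can be computed in any orthonormal
basis is a textbook fact~\cite{LawsonMichelsohn}. The description of the Clifford
multiplication by quaternions is standard, see~\cite{Haydys08,Haydys13,Thakre} for
the present setting. The expression $F(A)v$ with arbitrary $v$ appears
in~\cite[Section~3.2]{Haydys13} and~\cite[Section~2.3]{Walpuski}, where it is
obtained from the projection. The contribution of this note is only the observation
that the freedom in the choice of basis already proves the theorem.

Section~\ref{Sect_Clifford} sets up the Clifford multiplication with the conventions
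of~\cite{Haydys08}. Section~\ref{Sect_Spinors} contains the definition of $\dirac$,
the theorem and its corollary. No result of the papers cited above is assumed.

\section{Clifford multiplication.}\label{Sect_Clifford}

\textbf{Algebraic preliminaries.} We identify the Euclidean space $\RR^4$ with $\HH$,
on which $Spin(4)=Sp_+(1)\times Sp_-(1)$ acts by $h\mapsto q_-h\bar q_+$, and put
\begin{equation}\label{Eq_J}
J_1h=-hi,\qquad J_2h=-hj,\qquad J_3h=-hk.
\end{equation}
Let $W$ be $\HH$ with the complex structure given by right multiplication by $i$. We
write $W^\pm$ when $Sp_\pm(1)$ acts on it by left multiplication.

A quaternionic vector space $(V,I_1,I_2,I_3)$ is regarded as a left $\HH$--module,
with $i,j,k$ acting as $I_1,I_2,I_3$. This action extends complex--linearly to
$V_\CC=V\oplus\sqrt{-1}\,V$. Let $E$ be the complex vector space $(V,I_1)$. The
definition of the Dirac operator involves the familiar factorization
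$V_\CC\cong W\otimes_\CC E$ (see~\cite{Salamon} and~\cite[Lemma~3.1]{Haydys08}), so
we first write it down. Quaternions act on $W\otimes_\CC E$ by left multiplication on
the first factor.

\begin{lemma}\label{Lem_Phi}
The formula
\begin{equation}\label{Eq_Phi}
\Phi(x\otimes e)=\tfrac12\bigl(xe-\sqrt{-1}\,xie\bigr)
\end{equation}
defines an isomorphism $\Phi:W\otimes_\CC E\to V_\CC$ commuting with the action
of~$\HH$.
\end{lemma}

\begin{proof}
Replacing $x$ by $xi$, or $e$ by $ie$, multiplies the right hand side by $\sqrt{-1}$.
Hence $\Phi$ is well defined and complex--linear, and it visibly commutes with $\HH$.
Since $jij=i$, we have
\begin{equation}\label{Eq_PhiInverse}
\Phi(1\otimes w-j\otimes jw)=w,\qquad w\in V.
\end{equation}
Thus $\Phi$ is a surjection between spaces of equal dimension.
\end{proof}

\textbf{The multiplication.} A vector $h\in\RR^4=\HH$ maps $W^+$ to $W^-$ by
$x\mapsto hx$. Tensoring with $E$ gives the following operation.

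\begin{definition}
The \textit{Clifford product} of $h\in\RR^4$ and $w\in V$ is
\begin{equation*}
h\bullet w=h\,\Phi^{-1}(w)\in W^-\otimes_\CC E.
\end{equation*}
\end{definition}

By~(\ref{Eq_PhiInverse}) we have $h\bullet w=h\otimes w-hj\otimes I_2w$, so this is
exactly the multiplication used in~\cite[proof of Theorem~3.7]{Haydys08}. We need
only two of its properties.

\begin{lemma}\label{Lem_Clifford}
Let $h\in\RR^4$ and $w\in V$.
\begin{itemize}
\item[(a)] $(J_lh)\bullet w=-\,h\bullet I_lw$ for $l=1,2,3$.
\item[(b)] If $h\ne0$ and $h\bullet w=0$, then $w=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Phi$ commutes with $\HH$, we have $(hq)\bullet w=h\bullet(qw)$ for all
$q\in\HH$. For~(a) take $q=-i,-j,-k$. For~(b) multiply by $h^{-1}$.
\end{proof}

The metric identifies $\Hom_\RR(\RR^4,V)$ with $\RR^4\otimes V$. A map $A$
corresponds to $\sum_a f_a\otimes Af_a$, where $(f_0,\dots,f_3)$ is \textit{any}
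orthonormal basis of $\RR^4$, of either orientation. The Clifford product therefore
induces the linear map
\begin{equation}\label{Eq_Cl}
Cl:\Hom_\RR(\RR^4,V)\to W^-\otimes_\CC E,\qquad
Cl(A)=\sum_{a=0}^3f_a\bullet Af_a .
\end{equation}

\section{Harmonic spinors.}\label{Sect_Spinors}

\textbf{The nonlinear Dirac operator.} Let $X$ be an oriented Riemannian
four--manifold with a spin structure $P\to X$, and let $\mathcal H\subset TP$ be the
horizontal bundle of the Levi--Civita connection. A point $p\in P$ gives an
orthonormal frame on $X$. Sending its horizontal lift
$(\hat v_0,\hat v_1,\hat v_2,\hat v_3)$ to $(1,i,j,k)$ identifies $\mathcal H_p$ with
$\RR^4=\HH$. Then~(\ref{Eq_J}) is the quaternionic structure on $\mathcal H$ with
$\hat v_l=-J_l\hat v_0$.

Let $(M,I_1,I_2,I_3)$ be a hyperK\"ahler manifold with a \textit{permuting} action of
$Sp(1)$, that is, an isometric action such that
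\begin{equation}\label{Eq_Permuting}
q_*(hw)=(qh\bar q)\,q_*w,\qquad q\in Sp(1),\ h\in\HH,\ w\in TM.
\end{equation}
We let $Spin(4)$ act on $M$ through $Sp_+(1)$. A \textit{spinor} is a smooth
equivariant map $u\in\Map^{Spin(4)}(P,M)$. Its covariant derivative is the
restriction $u_*^h$ of $u_*$ to $\mathcal H$. At $p\in P$ this is an element of
$\Hom_\RR(\RR^4,V)$ with $V=T_{u(p)}M$.

\begin{definition}[\cite{Pidstrygach,Haydys08}]
The \textit{Dirac operator} is given by $\dirac u=Cl(u_*^h)$. The solutions of
$\dirac u=0$ are the \textit{harmonic} spinors.
\end{definition}

\begin{remark}
Here $\dirac u$ is written as a section over $P$. To see that it descends to $X$, note
that by~(\ref{Eq_Permuting}) the rule $e\mapsto\bar q\,(q_*e)$ is an action of $Sp(1)$
on $(TM,I_1)$ by quaternion--linear maps, and that by~(\ref{Eq_Phi})
\begin{equation*}
\Phi\bigl(qx\otimes\bar q\,(q_*e)\bigr)=q_*\Phi(x\otimes e).
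\end{equation*}
Since also $(q_-h\bar q_+)(q_+x)=q_-hx$, the map $Cl$ is $Spin(4)$--equivariant.
In~\cite{Haydys08} the target of $Cl$ is cut down to a real subspace containing its
image, which has no effect on the equation $\dirac u=0$.
\end{remark}

\begin{theorem}[Haydys]\label{Thm_Main}
A spinor $u\in\Map^{Spin(4)}(P,M)$ is harmonic if and only if
\begin{equation*}
I_1u_*^hJ_1+I_2u_*^hJ_2+I_3u_*^hJ_3=u_*^h .
\end{equation*}
\end{theorem}

\begin{proof}
Let $A:\RR^4\to V$ be the value of $u_*^h$ at a point of $P$, and let $v\in\RR^4$ be
any unit vector. The basis $(v,J_1v,J_2v,J_3v)=(v,-vi,-vj,-vk)$ is orthonormal,
so~(\ref{Eq_Cl}) and Lemma~\ref{Lem_Clifford}(a) give
\begin{equation}\label{Eq_Key}
Cl(A)=v\bullet Av+\sum_{l=1}^3(J_lv)\bullet AJ_lv
     =v\bullet\Bigl(Av-\sum_{l=1}^3I_lAJ_lv\Bigr).
\end{equation}
By Lemma~\ref{Lem_Clifford}(b), $Cl(A)=0$ if and only if $A-\sum_lI_lAJ_l$ vanishes on
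every unit vector.
\end{proof}

\begin{remark}
The proof takes place at a single point of $P$. It does not use the metric on $M$,
the integrability of the $I_l$, or any property of the connection. It therefore
applies unchanged to the operators built from an $SO(4)$-- or a
$Spin^c(4)$--structure, which are given at each point by the same
map~(\ref{Eq_Cl}).
\end{remark}

The same identity yields the splitting of $\Hom_\RR(\RR^4,V)$ from which the argument
in~\cite{Haydys13} starts, and with it~\cite[Corollary~3.8]{Haydys08}.

\begin{corollary}
With $F$ as in~(\ref{Eq_F}), the operator $\frac14F$ is the orthogonal projection of
$\Hom_\RR(\RR^4,V)$ onto the quaternion--linear maps. Hence the harmonic spinors are
those $u$ for which the quaternion--linear component of $u_*^h$ is zero everywhere.
\end{corollary}

\begin{proof}
The computation~(\ref{Eq_Key}) shows that $Cl(A)=v\bullet F(A)v$ for every
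real--linear $A$ and every unit $v$. Applying this to $v$ and to $J_lv$, we get
\begin{equation*}
v\bullet F(A)v=(J_lv)\bullet F(A)J_lv=-\,v\bullet I_lF(A)J_lv .
\end{equation*}
By Lemma~\ref{Lem_Clifford}(b), $F(A)=-I_lF(A)J_l$ for each $l$, which means that
$F(A)$ is quaternion--linear. If $A$ is itself quaternion--linear, then $I_lAJ_l=-A$
and $F(A)=4A$. So $\frac14F$ is a projection onto these maps. It is symmetric, hence
orthogonal, because $I_l$ and $J_l$ are skew--symmetric. The last assertion now
follows from Theorem~\ref{Thm_Main}.
\end{proof}

The analogy between $\dirac$ and $\partial$ pointed out in~\cite{Haydys08} extends to
the proof. Let $(U,J)$ be a Hermitian line and $(Z,I)$ a complex vector space. For a
unit vector $v\in U$ and $w\in Z$, let $v\bullet w$ denote the complex--linear map
$U\to Z$ taking $v$ to $w$. Then $(Jv)\bullet w=-v\bullet Iw$, and for a real--linear
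$A:U\to Z$ the counterpart of~(\ref{Eq_Key}) reads
\begin{equation*}
v\bullet Av+(Jv)\bullet AJv=v\bullet(Av-IAJv).
\end{equation*}
When $A$ is the differential of a map $u$ from a Riemann surface, this is the usual
formula for $2\,\partial u$.

\end{document}
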